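# Buffer-Aided Relaying with Adaptive Link Selection: Optimal Throughput–Delay Tradeoffs

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study a two-hop fading network whose half-duplex decode-and-forward relay has a buffer. Zlatanov and Schober found its maximum throughput for unlimited delay, and gave protocols with diversity gain two for average delays above three time slots. We maximize the throughput over all causal protocols with average delay at most $T$. For fixed rate transmission with equal rates, we obtain the maximum exactly, for every $T$ and all link outage probabilities, using protocols with two queue thresholds. For unequal rates $S_0$ and $R_0$, we show that this structure can fail, and we determine the exact exponents of the loss at high signal-to-noise ratio (SNR) and at large delay. In particular, diversity gain two is achievable if and only if $T\ge (S_0+R_0)(S_0+3R_0-G)/(2S_0R_0)$, where $G$ is the greatest common divisor of the rates. This bound is never below three. For mixed rate transmission in which the source link is not the bottleneck, the minimum throughput loss is asymptotic to $C/T^2$, and we give $C$ explicitly in terms of the first zero of the Airy function.

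## I. Introduction

A relay with a buffer need not alternate between reception and transmission. It can use whichever link is currently better, which improves throughput and diversity at the price of queueing delay. This paper determines how much delay these gains require.

### A. Background and Related Work

Adaptive link selection without a delay constraint was optimized by Zlatanov and Schober for fixed and mixed rates [1], and by Zlatanov, Schober, and Popovski for adaptive rates [2]. For limited delay, both papers modify the unconstrained protocol. For equal fixed rates, the protocols of [1] have diversity gain two exactly when the average delay $T$ exceeds three slots. Their outage probability then behaves as $P_SP_R+P_S^2/(T-1)$, where $P_S$ and $P_R$ are the link outage probabilities [1, Theorem 5]. No converse for general protocols is given for this result.

Protocols steered by the queue length were later analyzed for relay selection [3]–[5], two-way relaying [6], and discrete rates [7]. Switching priority at a queue threshold is thus a known idea. The closest optimality result is that of Zhou, Cui, and Tao [8], who proved that a threshold rule maximizes the throughput for a given buffer size. Cui, Lau, and Yeh [9] proved a threshold rule asymptotically delay-optimal for random arrivals at the source. To our knowledge, the maximum throughput at a given average delay has not been determined.

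For other controlled queues, the order of the loss is known. It is roughly the inverse square of the mean queue length when the cost is curved [10], [11], and can be exponentially small otherwise [11]–[13]. The diffusion control problem behind our mixed rate result is of the type studied in [14], [15].

### B. Contributions

All converses below hold for every causal protocol, with arbitrary memory and randomization.

- For equal fixed rates, we find the entire throughput–delay tradeoff (Theorem 1).
- For unequal rates, we disprove the corresponding threshold structure (Proposition 1).
- For arbitrary fixed rates, we find the exact SNR exponent of the outage probability caused by the delay constraint (Theorem 2), and its exact exponent in $T$ (Theorem 3).
- For mixed and adaptive rates, we prove a $1/T^2$ law with its sharp constant (Theorem 4).

### C. Organization

Section II states the model. Sections III and IV treat equal and arbitrary fixed rates, and Section V treats mixed rates. Section VI gives an example and Section VII concludes. The longer proofs are in the Appendix.

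## II. System Model and Problem Formulation

### A. Channel Model

We use the model of [1] with fixed transmit powers and no direct link. The source is always backlogged. The SNRs $s(i)$ and $r(i)$ of the source-relay and relay-destination links in slot $i$ have finite means and are mutually independent. As in the delay analysis of [1], they are independent and identically distributed over time.

Let $O_S$ and $O_R$ be the indicators of $\log_2(1+s)\ge S_0$ and $\log_2(1+r)\ge R_0$. The outage probabilities $P_S=\Pr\{O_S=0\}$ and $P_R=\Pr\{O_R=0\}$ lie in $(0,1)$, and we write

$$a=1-P_S,\qquad b=1-P_R,\qquad c=1-P_SP_R .$$

In each slot, the two links offer rates $X$ and $Y$:

- *Fixed rate:* $X=S_0O_S$ and $Y=R_0O_R$.
- *Mixed rate:* $X=S_0O_S$ and $Y=\log_2(1+r)$.
- *Adaptive rate:* $X=\log_2(1+s)$ and $Y=\log_2(1+r)$.

All moments of $X$ and $Y$ are finite, because the mean SNRs are finite.

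### B. Protocols and the Queue at the Relay

Let $Q(i)$ be the queue length after slot $i$, with $Q(0)=0$. In slot $i$, a protocol takes one of three actions. The source adds $X(i)$ bits to the queue, the relay delivers $R_{\mathcal{RD}}(i)=\min\{Y(i),Q(i-1)\}$ bits, or both are silent. In the first and last case, $R_{\mathcal{RD}}(i)=0$.

The action may depend on all present and past SNRs and on independent randomness. In particular, a random choice among protocols is a protocol.

### C. Performance Metrics

Let

$$\tau_N=\frac1N\sum_{i=1}^N E\{R_{\mathcal{RD}}(i)\},\qquad \bar Q_N=\frac1N\sum_{i=1}^N E\{Q(i-1)\}.$$

The throughput is $\tau=\liminf\tau_N$, and the mean queue length is $\bar Q=\limsup \bar Q_N$. Following Little's law, the average delay is $\bar Q/\tau$. We study

$$\tau^*(T)=\sup\{\tau:\ \bar Q\le T\tau\}.$$

The supremum without a delay constraint is denoted by $\tau_\infty$.

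For fixed rates, put $\tau_0=S_0R_0/(S_0+R_0)$. Then $\tau_\infty=\min\{c\tau_0,aS_0,bR_0\}$ [1, Theorem 2]. As in [1], the outage probability is $F_{\rm out}=1-\tau/\tau_0$. Its optimal value is $F^*(T)=1-\tau^*(T)/\tau_0\ge P_SP_R$.

### D. A Drift Bound

We use a standard argument from dynamic programming; see, e.g., [16]. For a function $H$ of the queue length, define

$$\mathcal BH(q)=E\Big\{\max\big\{H(q+X),\ \min\{Y,q\}+H((q-Y)^+),\ H(q)\big\}\Big\}-H(q).$$

**Lemma 1.** *If $\bar Q<\infty$, then $E\{Q(N)\}=o(N)$. If, in addition, $|H(q)|=O(1+q)$ and $\mathcal BH(q)\le g+\eta q$ for all reachable $q$, then $\tau_N\le g+\eta\bar Q_N+o(1)$.*

*Proof:* Summing $E\{Q(N-j)\}\ge (E\{Q(N)\}-jE\{X\})^+$ over $j$ gives $E\{Q(N)\}=O(\sqrt N)$. Since the channel in slot $i$ is independent of $Q(i-1)$,

$$E\{R_{\mathcal{RD}}(i)+H(Q(i))-H(Q(i-1))\}\le E\{\mathcal BH(Q(i-1))\}.$$

Averaging over $i$ proves the second claim. ∎

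## III. Fixed Rate Transmission With Equal Rates

In this section $S_0=R_0$, and the queue is counted in packets.

### A. Two-Threshold Protocols

For integers $m,n\ge0$, let $L=m+n+1$. Call the source *available* if $O_S=1$ and $Q<L$. Call the relay available if $O_R=1$ and $Q>0$. Protocol $\Pi_{m,n}$ gives the slot to an available node. If both are available, it selects the source exactly when $Q\le m$.

Put $\theta=bP_S/a$ and $\phi=aP_R/b$, so that $\theta\phi<1$. Define

$$f_k=\begin{cases}\theta^{m-k},&0\le k\le m,\\ \phi^{k-m},&m\le k<L,\end{cases}\qquad A_{m,n}=\sum_{k<L}f_k,$$

$$\xi_{m,n}=\frac{\theta^{m+1}+\phi^{n+1}}{A_{m,n}},\qquad T_{m,n}=\frac{\sum_{k<L}(2k+1)f_k+L\phi^{n+1}}{cA_{m,n}}. \tag{1}$$

Appendix A shows that $\Pi_{m,n}$ has delay $T_{m,n}$ and throughput $cR_0/(2+\xi_{m,n})$.

### B. Throughput Maximization

Let $\xi^*(T)$ be the infimum of $\sum w_{m,n}\xi_{m,n}$ over finitely supported probability weights with $\sum w_{m,n}T_{m,n}\le T$. This is the nonincreasing lower convex envelope of the points (1).

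**Theorem 1.** *Let $S_0=R_0$, and let $P_S$ and $P_R$ be arbitrary.*

**Case 1:** *If $T<1/b$, then $\tau^*(T)=0$.*

**Case 2:** *If $T\ge 1/b$, then*

$$\tau^*(T)=\frac{cR_0}{2+\xi^*(T)},\qquad F^*(T)=P_SP_R+\frac{c\,\xi^*(T)}{2+\xi^*(T)} .$$

*Whenever $\tau^*(T)<\tau_\infty$, it is attained by randomizing between two of the protocols $\Pi_{m,n}$.*

*Proof:* See Appendix A. ∎

**Corollary 1.** *Let $m\ge0$ be an integer and $2m+1<T<2m+3$. As $P_S,P_R\to0$,*

$$F^*(T)-P_SP_R\sim\frac{2m+3-T}{4}\,P_S^{\,m+1}.$$

*Proof:* See Appendix B. ∎

*Remark 1:* The corresponding terms in [1, Theorem 5] are $P_S/(T+1)$ for $1<T\le3$ and $P_S^2/(T-1)$ for $T>3$. The optimal coefficient is strictly smaller for $1<T<3$ and $3<T<5$. Beyond five slots, the order itself improves.

## IV. Fixed Rate Transmission With Arbitrary Rates

### A. Failure of the Threshold Structure

One might expect two thresholds to suffice for all rates. The following result shows that they do not.

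**Proposition 1.** *Let $S_0=2$ and $R_0=3$. For all sufficiently small $P_S,P_R>0$, there is a $T$ for which $\tau^*(T)$ is attained and every optimal protocol behaves as follows. It visits $Q=9$ and $Q=10$ with positive frequency. When $O_S=1$ and $O_R=0$, the source is silent at $Q=9$ but transmits at $Q=10$, apart from a vanishing fraction of slots.*

*Proof:* See Appendix C. ∎

A single threshold is nevertheless enough to reach the optimal exponents. Protocol $\Psi_k$, $k\ge1$, regards the source as available if $O_S=1$, and the relay as available if $O_R=1$ and $Q\ge R_0$. It gives the slot to an available node, and prefers the source exactly when $Q<kR_0$.

### B. Outage Probability at High SNR

Let $G$ be the largest real number of which both $S_0$ and $R_0$ are integer multiples, with $G=0$ if $S_0/R_0$ is irrational. Define

$$T_k=\frac1{\tau_0}\left(\frac{S_0+R_0-G}{2}+(k-1)R_0\right),\qquad k\ge1.$$

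For equal rates, $T_k=2k-1$.

**Theorem 2.** *Fix $S_0$, $R_0$, and $T$. Let $P_S,P_R=\Theta(1/\gamma)$ as the transmit SNR $\gamma\to\infty$, as in Rayleigh fading.*

**Case 1:** *If $T<T_1$, then $F^*(T)$ stays bounded away from zero.*

**Case 2:** *If $T>T_1$ and $T_k\le T<T_{k+1}$, then*

$$F^*(T)-P_SP_R=\Theta(\gamma^{-k}).$$

*Proof:* See Appendix D. ∎

**Corollary 2.** *Diversity gain two is achievable if and only if*

$$T\ge T_2=\frac{(S_0+R_0)(S_0+3R_0-G)}{2S_0R_0}.$$

*We have $T_2\ge3$, with equality exactly for $S_0\in\{R_0,2R_0\}$. Moreover, $F^*(T)\sim P_SP_R$ if and only if $T\ge T_3$.*

*Proof:* The first and last claims follow from Theorem 2 and monotonicity in $T$. Put $t=S_0/R_0$. If $t$ is an integer, then $G=R_0$ and $T_2-3=(t-1)(t-2)/(2t)$. Otherwise $G\le R_0/2$, and $T_2\ge 7/4+\sqrt{5/2}>3$. ∎

*Remark 2:* The three-slot barrier observed in [1] therefore binds every protocol and every pair of rates. For equal rates, it is attained at $T=3$, where the protocol of [1] has diversity gain one.

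### C. Throughput at Large Delay

Ignoring the empty buffer, the queue increments under source priority and relay priority are

$$Z^+=S_0O_S-R_0(1-O_S)O_R,\qquad Z^-=S_0O_S(1-O_R)-R_0O_R .$$

The cases below are the interiors of the three cases in [1, Theorem 2].

**Theorem 3.** *Fix the rates and the outage probabilities.*

**Cases 1 and 2:** *Put $Z=Z^+$ if $E\{Z^-\}<0<E\{Z^+\}$, and $Z=Z^-$ if $E\{Z^-\}>0$. Let $\vartheta$ be the positive root of $E\{e^{-\vartheta Z}\}=1$. Then*

$$\lim_{T\to\infty}\frac1T\ln\big(\tau_\infty-\tau^*(T)\big)=-\vartheta\tau_\infty .$$

**Case 3:** *If $E\{Z^+\}<0$, then $\tau^*(T)=\tau_\infty$ for all large $T$.*

*Proof:* See Appendix E. ∎

## V. Mixed Rate Transmission

### A. The Minimum Throughput Loss

For real $\lambda$, consider the convex function

$$\Phi(\lambda)=E\{\max\{\lambda X,(1-\lambda)Y,0\}\}.$$

*Rule $\lambda$* selects the source, the relay, or silence according to which of the three terms is largest. It prefers silence in a tie, and otherwise the relay. Let $Z_\lambda$ equal $X$, $-Y$, or $0$ accordingly. Let $-\alpha=-2.3381\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$.

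**Theorem 4.** *Suppose that, for some $\mu\in(0,1)$ and $\kappa>0$,*

$$\Phi(\mu+p)=\Phi(\mu)+\tfrac12\kappa p^2+o(p^2)\quad\text{as }p\to0. \tag{2}$$

*Put $\sigma^2=E\{Z_\mu^2\}$. Then $\tau_\infty=\Phi(\mu)$, and*

$$\lim_{T\to\infty}T^2\big(\tau_\infty-\tau^*(T)\big)=\frac{2\alpha^3}{27}\,\frac{\sigma^4}{\kappa\,\tau_\infty^2}. \tag{3}$$

*Proof:* See Appendix F. ∎

The numerical factor is $2\alpha^3/27\approx0.9468$. The limit is approached by applying rule $\mu+p(q)$ at queue length $q$, with $p$ given explicitly in (15).

### B. Application to Mixed and Adaptive Rates

**Corollary 3.** *Consider mixed rate transmission, and let $Y$ have a continuous density $f_Y>0$ on $(0,\infty)$.*

**Case 1:** *If $P_S<S_0/(S_0+E\{Y\})$, let $\rho$ be the decision threshold of [1, Theorem 7]. Then (3) holds with*

$$\tau_\infty=aS_0\Pr\{Y<\rho S_0\},\qquad \kappa=aS_0^2(1+\rho)^3f_Y(\rho S_0),$$

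$$\sigma^2=S_0\tau_\infty+P_SE\{Y^2\}+aE\{Y^2\mathbf 1_{\{Y\ge\rho S_0\}}\}.$$

**Case 2:** *If $P_S>S_0/(S_0+E\{Y\})$, then $\tau^*(T)=\tau_\infty=aS_0$ for all large $T$.*

*Proof:* For $0<\lambda<1$ and $\rho=\lambda/(1-\lambda)$, differentiation gives

$$\Phi'(\lambda)=E\{Z_\lambda\},\qquad \Phi''(\lambda)=(1+\rho)^3E\{X^2f_Y(\rho X)\}. \tag{4}$$

Here $\Phi'(0^+)=-E\{Y\}<0$ and $\Phi'(1^-)=aS_0-P_SE\{Y\}$. In Case 1, $\Phi'$ thus vanishes at some $\mu\in(0,1)$, and $E\{Z_\mu\}=0$ is the equation defining $\rho$ in [1].

In Case 2, select the source whenever $O_S=1$ and the relay otherwise. The queue is then a reflected random walk with negative drift and finite variance, so its mean is bounded. The throughput is $aS_0$, which no protocol can exceed. ∎

*Remark 3:* For adaptive rates in Rayleigh fading, (4) also holds, with $\Phi''>0$ and $\Phi'(0^+)<0<\Phi'(1^-)$. Hence (3) gives the sharp large-delay tradeoff for the model of [2] as well.

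## VI. Numerical Example

Let $S_0=R_0$ and $P_S=P_R=0.1$. The table lists $F_{\rm out}-P_SP_R$ for $\Pi_{m,n}$ with $n\to\infty$, and for the protocol of [1] at the same delay. The entries are evaluated from (1) and from the closed forms in [1, Section IV].

| $m$ | Delay | $\Pi_{m,\infty}$ | Protocol of [1] |
|---|---|---|---|
| 1 | 3.07 | $4.07\cdot10^{-3}$ | $4.07\cdot10^{-3}$ |
| 2 | 5.06 | $4.05\cdot10^{-4}$ | $2.25\cdot10^{-3}$ |
| 4 | 9.09 | $4.05\cdot10^{-6}$ | $1.18\cdot10^{-3}$ |

## VII. Conclusions

We have solved the delay constrained link selection problem completely for equal fixed rates. For unequal and mixed rates, we have obtained sharp asymptotic laws, but no closed form at finite SNR and finite delay. These laws do not cover the single point $T=T_1$ in Theorem 2, or the boundaries between the cases of Theorem 3 and Corollary 3. Power allocation and temporally correlated fading are not treated.

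## Appendix

### A. Proof of Theorem 1

**Step 1: Achievability.** Under $\Pi_{m,n}$, the queue is a birth–death chain. It moves up from state $k$ with probability $a$ for $k\le m$, and $aP_R$ for $m<k<L$. It moves down with probability $bP_S$ for $1\le k\le m$, and $b$ for $m<k\le L$.

The stationary flow from $k$ to $k+1$ is therefore proportional to $f_k$. With the same factor, the stationary probabilities are $f_0/a$ at $0$, $(f_{k-1}+f_k)/c$ at $0<k<L$, and $f_{L-1}/b$ at $L$. Since $c/a=1+\theta$ and $c/b=1+\phi$, the stated throughput and delay follow.

Now choose $\Pi_{m,n}$ with probability proportional to $w_{m,n}$ divided by its throughput. This averages both the delay and the reciprocal throughput with weights $w_{m,n}$. Hence $\tau^*(T)\ge cR_0/(2+\xi^*(T))$.

**Step 2: Constraints on any protocol.** Take a protocol with $\tau>0$ and delay at most $T$. Pass to a subsequence along which $\tau_N\to\tau$ and all expected frequencies of states and transitions converge. No mass escapes, since $\bar Q<\infty$. The numbers of transitions $k\to k+1$ and $k+1\to k$ differ by at most one.

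Divide the limiting frequencies by $\tau/R_0$. Call the results $\pi_k$ for state $k$ and $h_k$ for the transition $k\to k+1$, with $h_{-1}=0$. Then

$$\sum h_k=1,\qquad \sum\pi_k=R_0/\tau,\qquad \sum k\pi_k\le T.$$

Since the current channel is independent of the queue,

$$h_k\le a\pi_k,\qquad h_{k-1}\le b\pi_k,\qquad h_k+h_{k-1}\le c\pi_k.$$

It follows that $T\ge\sum(k+1)h_k/b\ge1/b$, which proves Case 1. If $T=1/b$, then $h_0=1$ and $R_0/\tau\ge1/a+1/b$, which $\Pi_{0,0}$ attains. From now on, let $T>1/b$.

Put $e_k=c\pi_k-h_k-h_{k-1}$ and $\xi=\sum e_k=cR_0/\tau-2$. The constraints give

$$e_k\ge\max\{\theta h_k-h_{k-1},\ \phi h_{k-1}-h_k,\ 0\},\qquad cT\ge\sum(2k+1)h_k+\sum ke_k. \tag{5}$$

We must prove $\xi\ge\xi^*(T)$.

**Step 3: The best pair of thresholds.** Fix $\lambda>0$ and put $z_{m,n}=cT_{m,n}+\lambda\xi_{m,n}$. For real $z$, define

$$t_k=2k+1-z,\qquad \Lambda_k=t_k+\phi(\lambda+k+1)-(\lambda+k),$$

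$$J(m,n)=A_{m,n}(z_{m,n}-z)=\sum_{k<L}t_kf_k+\lambda\theta^{m+1}+(\lambda+L)\phi^{n+1}.$$

The sequence $\Lambda_k$ increases to infinity, and direct substitution gives

$$\begin{aligned}J(m,n+1)&=J(m,n)+\phi^{n+1}\Lambda_{m+n+1},\\ J(m+1,0)&=\theta J(m,0)+\Lambda_{m+1}+(1-\theta\phi)(\lambda+m+1).\end{aligned} \tag{6}$$

Suppose $z_{m,n}\le z_{0,0}$ and $L$ is large. With $z=z_{m,n}$ we have $\Lambda_{L-1}\ge0$, so (6) yields a pair with smaller $L$ and no larger value. Thus $z(\lambda)=\inf z_{m,n}$ is a minimum over finitely many pairs, locally uniformly in $\lambda$.

Set $z=z(\lambda)$, and fix a minimizing pair $(m,n)$ with smallest $L$. Then $J\ge0$ for all pairs and $J(m,n)=0$. By (6), $\Lambda_k\ge0$ for $k\ge L$, and $\Lambda_{L-1}<0$ if $n\ge1$.

**Step 4: A dual solution.** Define $x_0=\lambda$ and $x_{k+1}=\theta x_k+t_k$. Define $y_k=\lambda+k$ for $k\ge L$, and $y_k=\phi y_{k+1}+t_k$ for $k<L$. For $0\le j<L$,

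$$J(j,L-1-j)=\theta x_j+y_j=x_{j+1}+\phi y_{j+1}. \tag{7}$$

This is nonnegative, and it vanishes at $j=m$.

If $m\ge1$, comparing $j=m-1$ with $j=m$ gives $(1-\theta\phi)x_m\ge0$. If $n\ge1$, comparing $j=m+1$ with $j=m$ gives $(1-\theta\phi)y_{m+1}\ge0$. For $m=0$ and $n=0$, respectively, these signs are immediate. Hence $x_{m+1}=-\phi y_{m+1}\le0\le x_m$.

The differences of $x$ satisfy $x_{k+2}-x_{k+1}=\theta(x_{k+1}-x_k)+2$. A nonnegative difference before index $m$ would therefore force $x_{m+1}>x_m$. Consequently,

$$0\le x_k\le\lambda\qquad(k\le m).$$

If $n\ge1$, then $y_L-y_{L-1}=1-\Lambda_{L-1}>1$. Also $y_{k+1}-y_k=\phi(y_{k+2}-y_{k+1})+2>1$ for $k\le L-2$. Consequently,

$$0\le y_k\le\lambda+k\qquad(k>m).$$

Now reset $x_k=0$ for $k>m$ and $y_k=0$ for $k\le m$. By (5),

$$\begin{aligned}cT+\lambda\xi-z&\ge\sum t_kh_k+\sum(\lambda+k)e_k\\ &\ge\sum t_kh_k+\sum x_k(\theta h_k-h_{k-1})+\sum y_k(\phi h_{k-1}-h_k)\\ &=\sum h_k\,(t_k+\theta x_k-x_{k+1}+\phi y_{k+1}-y_k).\end{aligned}$$

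The sums converge absolutely, because $\sum kh_k<\infty$. The last bracket is zero for $k<L$, by the recursions and (7). For $k\ge L$, it equals $\Lambda_k\ge0$. Therefore

$$cT+\lambda\xi\ge z(\lambda)\qquad\text{for every }\lambda>0. \tag{8}$$

**Step 5: Conclusion.** Let $-\zeta\le0$ be a subgradient of $\xi^*$ at $T$. Then $\xi_{m,n}+\zeta T_{m,n}\ge\xi^*(T)+\zeta T$ for all pairs. If $\zeta>0$, use (8) with $\lambda=c/\zeta$. If $\zeta=0$, divide (8) by $\lambda$ and let $\lambda\to\infty$. In both cases $\xi\ge\xi^*(T)$.

It remains to prove attainment. If $\zeta=0$, then $\xi^*(T)\le\lim_m\xi_{m,m}=\max\{0,\theta-1,\phi-1\}$, so $\tau^*(T)=\tau_\infty$.

If $\zeta>0$, the locally piecewise linear function $z(\lambda)-\lambda\xi^*(T)$ attains its maximum $cT$ at $\lambda=c/\zeta$. Its one-sided slopes give two minimizing pairs whose values $\xi_{m,n}$ bracket $\xi^*(T)$. Their combination with value $\xi^*(T)$ has delay $T$. ∎

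### B. Proof of Corollary 1

Since $\theta\sim P_S$, it suffices to show $\xi^*(T)\sim\theta^{m+1}(2m+3-T)/2$.

For the upper bound, choose $n$ with $\phi^{n+1}\le\theta^{m+2}$. By (1), $T_{m,n}\to2m+1$ and $T_{m+1,n}\to2m+3$. Also $\xi_{m,n}\sim\theta^{m+1}$ and $\xi_{m+1,n}=O(\theta^{m+2})$. Mixing these two protocols gives the bound.

For the lower bound, we may assume $\theta<1$ and $\xi\le\theta^{m+1}$. Telescoping (5) gives

$$\theta^{j+1}h_j\le\sum_{k\le j}\theta^ke_k\le\xi .$$

Thus $h_j\le\theta$ for $j<m$, and $T\ge\sum(2k+1)h_k\ge2m+3-2h_m-O(\theta)$. Combining this with $\xi\ge\theta^{m+1}h_m$ proves the claim. ∎

### C. Proof of Proposition 1

The queue takes integer values. Define a protocol $\Pi$ as follows. If both links are usable, it selects the source exactly when $Q\le2$. If only the relay link is usable, it selects the relay. If only the source link is usable, the source transmits exactly when $Q\in\{0,1,\dots,8,10,11\}$.

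Put $\eta=4/25$ and $\ell(q)=\eta\min\{q,16\}$. Let $g$ and $H$, with $H(0)=0$, solve the Poisson equation

$$E_\Pi\{R_{\mathcal{RD}}(i)+H(Q(i))-H(q)\mid Q(i-1)=q\}=g+\ell(q).$$

The set $\{0,\dots,16\}$ is closed and contains one recurrent class. This remains true at $P_S=P_R=0$, where the class is the cycle $0,2,4,1,3$. The solution on this set is thus unique and continuous at $P_S=P_R=0$. For larger $q$, the equation defines $H$ recursively, with linear growth.

The gains of the source and relay actions are

$$u(q)=H(q+2)-H(q),\qquad d(q)=\min\{3,q\}+H((q-3)^+)-H(q).$$

At $P_S=P_R=0$, we have $25g=22$, and $25H$ equals $0,15,22,41,52$ on $0,\dots,4$. For $q\le14$,

$$25u(q)=22+4(q\bmod3)-8\lfloor q/3\rfloor .$$

Further, $25d(q)$ equals $10$ and $28$ at $q=1,2$, and $22+4q$ for $3\le q\le14$.

Hence, for $q\le14$ and every channel state, $\Pi$ takes the unique maximizing action in $\mathcal BH$, where sending zero bits counts as silence. These finitely many strict inequalities persist for small $P_S,P_R$.

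For $q\ge12$, the Poisson equation reads $b\,d(q)=g+\ell(q)$. For $q\ge15$, this gives $d(q)>0$ and, inductively, $u(q)\le u(q-3)<0$. Thus $\Pi$ is uniquely maximizing everywhere, and $\mathcal BH=g+\ell\le g+\eta q$.

The recurrent class of $\Pi$ lies in $\{0,\dots,13\}$ and contains $9$ and $10$. Let $T$ be its delay, so that $\tau_\Pi(1-\eta T)=g>0$. By Lemma 1, every feasible protocol has $\tau(1-\eta T)\le g$. Hence $\Pi$ is optimal.

Equality in the proof of Lemma 1 requires non-maximizing actions to have frequency zero in each state. Any optimal protocol therefore has the same limiting frequencies of states and actions as $\Pi$. ∎

### D. Proof of Theorem 2

Write $S=S_0$ and $R=R_0$. Define the wasted fraction of slot $i$ by $w(i)=0$ if the source transmits successfully, and $w(i)=1-R_{\mathcal{RD}}(i)/R$ otherwise. Put

$$\omega(i)=w(i)-(1-O_S(i))(1-O_R(i))\ge0.$$

If $\bar Q<\infty$, arrivals and departures balance by Lemma 1. The upper limits of the mean time averages of $w$ and $\omega$ are then $F_{\rm out}$ and $\mathcal E=F_{\rm out}-P_SP_R$.

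**Step 1: Converse.** Fix $k\ge0$. Suppose that $\gamma^k\mathcal E\to0$ along a sequence of SNRs and protocols with delay at most $T$. We show $T\ge T_{k+1}$, which proves the lower bounds in both cases.

For each protocol, let $\nu$ be a weak limit point of the time-averaged laws of $Q$. Its mean is at most $T\tau_0$. These measures therefore have a weak limit point $\nu_*$, whose mean is also at most $T\tau_0$.

A run of $k$ slots with $O_S=0$ and $O_R=1$ has probability $(bP_S)^k$, independently of the preceding queue length $q$. During such a run, $\omega$ sums to at least $(k-q/R)^+$. Thus

$$k\mathcal E\ge(bP_S)^k\int(k-q/R)^+\,d\nu .$$

It follows that $\nu_*$ is supported on $[kR,\infty)$.

Every action satisfies

$$Q(i)\equiv Q(i-1)+S+Rw(i)\pmod{S+R}.$$

For the character $\chi_l(q)=\exp(2\pi\sqrt{-1}\,lq/(S+R))$, $l\in\mathbb Z$, time averaging gives

$$|1-\chi_l(S)|\,\Big|\int\chi_l\,d\nu\Big|\le2\pi|l|F_{\rm out}\to0 .$$

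So $\int\chi_l\,d\nu_*=0$ whenever $\chi_l(S)\ne1$. If $\chi_l(S)=1$ with $l\ne0$, then $G>0$ and $\chi_l=1$ on $G\mathbb Z$, which contains all reachable states.

Hence, under $\nu_*$, the remainder of $q-kR$ modulo $S+R$ is uniform. It is uniform on $\{0,G,\dots,S+R-G\}$ if $G>0$, and on $[0,S+R)$ if $G=0$. Since $q-kR\ge0$ is at least its remainder,

$$T\tau_0\ge kR+(S+R-G)/2=T_{k+1}\tau_0 .$$

**Step 2: Tail bounds for $\Psi_k$.** Let $W_n^\pm$ be sums of $n$ independent copies of $Z^\pm$. Below $kR$, the queue increment is at least $Z^+$. At or above $kR$, it equals $Z^-$.

Let $k\ge2$ and $Q(i)<R$. Consider the last time $i-n$ at which $Q\ge(k-1)R$. All $n$ subsequent slots start below $kR$, so their values of $Z^+$ sum to less than $-(k-2)R$. If there is no such time, the first $i$ values sum to less than $R$. For $E\{Z^+\}>0$, this last event has vanishing probability, and so

$$\limsup_i\Pr\{Q(i)<R\}\le\sum_{n\ge1}\Pr\{W_n^+<-(k-2)R\}. \tag{9}$$

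Similarly, considering the last time at which $Q<kR+S$ gives, for $k\ge1$ and $x\ge0$,

$$\Pr\{Q(i)\ge kR+S+x\}\le\sum_{n\ge1}\Pr\{W_n^->x\}. \tag{10}$$

**Step 3: Achievability.** The $n$th event in (9) requires at least $\max\{k-1,nS/(S+R)\}$ source-link outages. At least $j$ outages occur in $n$ slots with probability at most $2^nP_S^j$. Thus (9) is $O(P_S^{k-1})$. Under $\Psi_k$, $\omega>0$ requires $Q<R$ and $O_S=0$. Therefore $\mathcal E=O(\gamma^{-k})$, which is also immediate for $k=1$.

Likewise, $W_n^->0$ requires at least $\max\{1,nR/(S+R)\}$ relay-link outages, and $W_n^-\le nS$. By (10), $E\{Q\mathbf 1_{\{Q\ge kR+S\}}\}=O(1/\gamma)$ uniformly in time.

Let $U\in[0,S+R)$ be the remainder of $Q-(k-1)R$ modulo $S+R$. Then

$$Q\le(k-1)R+U+Q\mathbf 1_{\{Q\ge kR+S\}}.$$

Each non-silent slot advances $U$ by $S$ modulo $S+R$. By periodicity, or by Weyl's equidistribution theorem when $G=0$, the average of $U$ over these slots tends to $(S+R-G)/2$. Silent slots have frequency at most $F_{\rm out}=O(1/\gamma)$. Hence

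$$\bar Q\le T_k\tau_0+O(1/\gamma),\qquad \tau\ge\tau_0-O(1/\gamma).$$

This settles $T>T_k$.

For $T=T_k$ with $k\ge2$, choose $\Psi_{k-1}$ with probability $C/\gamma$ and $\Psi_k$ otherwise. This lowers the bound on $\bar Q$ by $CR/\gamma$, so the delay constraint holds for a sufficiently large constant $C$. The additional contribution to $\mathcal E$ is $O(\gamma^{-1}\gamma^{-(k-1)})$. ∎

### E. Proof of Theorem 3

In Case 1, use $\omega$ from Appendix D. In Case 2, put $\omega=O_R-R_{\mathcal{RD}}/R$. In each case, the upper limit of the mean time average of $\omega$ is a constant multiple of $\tau_\infty-\tau$. Checking the three actions gives

$$Q(i)-Q(i-1)\le Z(i)+(S+R)\omega(i).$$

**Converse.** Fix $t>\vartheta$, so that $E\{e^{-tZ}\}>1$. With $C=t(S+R)e^{tR}$,

$$e^{-tQ(i)}\ge e^{-tQ(i-1)}e^{-tZ(i)}-C\omega(i).$$

Take expectations, average over $i$, and apply Jensen's inequality. This gives

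$$\tau_\infty-\tau\ge C_t\,e^{-t\bar Q}\ge C_t\,e^{-tT\tau_\infty},$$

where $C_t>0$ is independent of the protocol. Now let $T\to\infty$ and $t\downarrow\vartheta$.

**Achievability.** In Case 1, use $\Psi_k$. Since $E\{Z^-\}<0$, (10) gives $\bar Q\le kR+O(1)$ as $k\to\infty$.

In Case 2, select the relay whenever $O_R=1$ and $Q\ge R$. Otherwise select the source if $Q<kR$. Then $Q<kR+S$, and the proof of (9) applies with $Z^-$ in place of $Z^+$.

In both cases, $\omega>0$ requires $Q<R$. For $0<t<\vartheta$, we have $E\{e^{-tZ}\}<1$, so Chernoff's inequality bounds (9) by $O(e^{-tkR})$. The largest feasible $k$ satisfies $kR\ge(1-o(1))T\tau_\infty$. Letting $t\uparrow\vartheta$ proves the limit.

In Case 3, give the source priority at all times. Then $Q(i)=(Q(i-1)+Z^+(i))^+$ has bounded mean, and the throughput is $aS=\tau_\infty$. ∎

### F. Proof of Theorem 4

Departures cannot exceed arrivals, so every protocol has $\tau_N\le\Phi(\mu)$. The one-sided derivatives of $\Phi$ at $\mu$ differ by $E\{(X+Y)\mathbf 1_{\{\mu X=(1-\mu)Y\}}\}$. By (2), ties in rule $\mu$ thus occur almost surely only when $X=Y=0$. Put $K=\sigma^4/(2\kappa)$.

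**Step 1: The Airy function.** We use the following facts [17]. The function $\mathrm{Ai}$ satisfies $\mathrm{Ai}''(x)=x\,\mathrm{Ai}(x)$, is entire of order $3/2$, and is positive and decreasing on $[0,\infty)$. Its zeros $-\alpha_j$ are real and simple, with $\alpha=\alpha_1<\alpha_2<\cdots$ and $\alpha_j=\Theta(j^{2/3})$.

For $x>0$, put $v(x)=\mathrm{Ai}'(x-\alpha)/\mathrm{Ai}(x-\alpha)$. The differential equation and Hadamard's factorization give

$$v^2+v'=x-\alpha,\qquad v'(x)=-\sum_{j\ge1}(x+\alpha_j-\alpha)^{-2}. \tag{11}$$

Since $\mathrm{Ai}''(-\alpha)=0$, we have $v(x)-1/x\to0$ as $x\downarrow0$. Integrating (11) gives, for a constant $C$,

$$-Cx\le v(x)-1/x\le0. \tag{12}$$

Also, $|v'|$ decreases to zero, and $v(x)<0$ for $x>\alpha$.

**Step 2: Converse.** Fix $\delta>0$ and choose $x_1$ with $|v'(x_1)|\le\delta$. Choose a smooth $\psi:\mathbb R\to[\delta/2,\infty)$ with $0\le\psi'\le1$ and $\psi(x)=x+\delta$ on $[0,x_1]$, such that $\psi'$ has compact support. Then $\tilde v=v\circ\psi$ and its derivatives are bounded. For $x\ge0$,

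$$\tilde v^2+\tilde v'=\psi-\alpha+(1-\psi')|v'(\psi)|\le x-\alpha+2\delta .$$

For a large parameter $M$, define on the real line

$$H(q)=\mu q+\frac{\sigma^2}{\kappa}\int_0^{q/M}\tilde v(x)\,dx .$$

For large $M$ we have $H'<1$, so $\min\{Y,q\}+H((q-Y)^+)\le Y+H(q-Y)$. With $\lambda=H'(q)$, Taylor's theorem gives, uniformly in $q$,

$$\mathcal BH(q)\le E\Big\{\max\big\{\lambda X+\tfrac12H''X^2,\ (1-\lambda)Y+\tfrac12H''Y^2,\ 0\big\}\Big\}+O(M^{-3}).$$

Compare this maximum with $\max\{\lambda X,(1-\lambda)Y,0\}+\tfrac12H''Z_\mu^2$. The difference is $O(M^{-2}(X^2+Y^2))$. For almost every $(X,Y)$, it vanishes for all $q$ once $M$ is large, because there are no ties. Dominated convergence and (2) give, uniformly in $q\ge0$,

$$\begin{aligned}\mathcal BH(q)&\le\Phi(\lambda)+\tfrac12\sigma^2H''(q)+o(M^{-2})\\&=\Phi(\mu)+\frac K{M^2}(\tilde v^2+\tilde v')(q/M)+o(M^{-2}).\end{aligned}$$

By Lemma 1, for all sufficiently large $M$ and every protocol with $\bar Q<\infty$,

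$$\tau_N\le\Phi(\mu)+\frac K{M^2}\Big(\frac{\bar Q_N}M-\alpha+3\delta\Big)+o(1)\qquad(N\to\infty). \tag{13}$$

Use $\bar Q\le T\Phi(\mu)$ and $M=3T\Phi(\mu)/(2\alpha)$. Letting $T\to\infty$ and then $\delta\to0$, we obtain

$$\liminf_{T\to\infty}T^2\big(\Phi(\mu)-\tau^*(T)\big)\ge\frac{4\alpha^3K}{27\,\Phi(\mu)^2}. \tag{14}$$

**Step 3: The protocol.** Fix $0<\epsilon<1$, and put

$$\kappa'=(1-\epsilon)\kappa,\qquad \beta=(1+\epsilon)\sigma^2/\kappa',\qquad K'=\kappa'\beta^2/2.$$

For $q_0\ge1$, let $\Sigma(p)=E\{Z_{\mu+p}^2(1+|Z_{\mu+p}|/q_0)^3\}$. It is bounded by a constant $C_0$ independent of $p$ and $q_0$. By (2), convexity, and dominated convergence, there are $p_0,c_0>0$ such that, for all large $q_0$:

- if $|p|\le p_0$, then $\Phi(\mu+p)-\Phi(\mu)\ge\kappa'p^2/2$ and $\Sigma(p)\le\kappa'\beta$;
- if $|p|>p_0$, then $\Phi(\mu+p)-\Phi(\mu)\ge c_0|p|$.

With $y=q+q_0$ and $x=y/M$, define

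$$p(q)=p_1+p_2+p_3=\frac\beta Mv(x)+\frac{q_0^2}{y^2}-\frac{\epsilon y}{M^2}. \tag{15}$$

The protocol applies rule $\mu+p(q)$ at queue length $q$. The term $p_2$ protects against an empty buffer, and $p_3$ controls very long queues.

By (11),

$$-p'(q)=\beta\sum_j\big(y+M(\alpha_j-\alpha)\big)^{-2}+\frac{2q_0^2}{y^3}+\frac\epsilon{M^2}.$$

Hence $|p'|$ is decreasing, and

$$|p'(q')|\le|p'(q)|\big(1+(q-q')/q_0\big)^3\qquad(0\le q'\le q). \tag{16}$$

Fix $q_0$ so large that $C_0|p'(0)|\le c_0p_0$ for all large $M$. By (12), we also have $\mu+p(0)\ge1$ for large $M$.

Let $H'=\mu+p(q)$ for $q\ge0$, and extend $H$ linearly to $q<0$. Then $H$ is bounded above. Since its slope on the negative half-line is at least one,

$$\min\{Y,q\}+H((q-Y)^+)\ge Y+H(q-Y).$$

By Taylor's theorem and (16), the expected delivery plus the expected change of $H$ at state $q$ is at least $\Phi(\mu)+\Delta(q)$, where

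$$\Delta(q)=\Phi(\mu+p)-\Phi(\mu)-\tfrac12|p'|\Sigma(p).$$

**Step 4: The drift estimate.** We claim that, for large $M$ and all $q\ge0$,

$$\Delta(q)\ge K'M^{-2}(x-\alpha-4\epsilon/\beta). \tag{17}$$

First suppose $|p|>p_0$. Then $\Delta\ge c_0|p|/2$, which suffices if $x\le\alpha$. If $x>\alpha$, then $p_1<0$ and $p_2=O(M^{-2})$. Thus $|p|\ge\epsilon x/(2M)$, and (17) follows for large $M$.

Now suppose $|p|\le p_0$. Then $\Delta\ge\frac{\kappa'}2(p^2+\beta p')$. Using $p_2'=-2p_2/y$, we expand

$$p^2+\beta p'=(p_1^2+\beta p_1')+(2p_1p_3+\beta p_3')+p_2\Big(2p_1-\frac{2\beta}y+2p_3+p_2\Big)+p_3^2 .$$

The first term equals $\beta^2(x-\alpha)/M^2$ by (11). The second is at least $-3\beta\epsilon/M^2$, because $xv(x)\le1$.

By (12), the third term is at least $p_2(p_2-C_1y/M^2)$ for a constant $C_1$. For large $M$, this is nonnegative when $y\le\sqrt M$. Otherwise it is at least $-C_1q_0^2M^{-5/2}\ge-\beta\epsilon/M^2$. The last term is nonnegative, so (17) holds.

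**Step 5: Conclusion.** Average (17) over time, using $x\ge q/M$ and the upper bound on $H$. With $u=\bar Q_N/M$ and $\Gamma=M^2(\Phi(\mu)-\tau_N)$, we get

$$0\le\Gamma\le K'(\alpha+4\epsilon/\beta-u)+o(1)\qquad(N\to\infty).$$

In particular, $u$ and $\Gamma$ are bounded. Take any limit point of $(u,\Gamma)$ as $N\to\infty$, then $M\to\infty$, and then $\epsilon\to0$. Applying (13) with $tM$ in place of $M$ and arbitrarily small $\delta$ gives

$$K(\alpha t^{-2}-ut^{-3})\le\Gamma\le K(\alpha-u)\qquad\text{for all }t>0.$$

The two sides agree at $t=1$, so the derivative of the left side vanishes there. This forces $u=2\alpha/3$ and $\Gamma=K\alpha/3$.

Consequently, for each $\zeta>0$ there is an $\epsilon$ such that, for all large $M$,

$$\bar Q\le(1+\zeta)\frac{2\alpha M}3,\qquad \Phi(\mu)-\tau\le(1+\zeta)\frac{K\alpha}{3M^2}.$$

This proves $\tau_\infty=\Phi(\mu)$. Finally, take $M=3T\tau_\infty/(2\alpha(1+2\zeta))$. The delay constraint holds for large $T$, and letting $\zeta\to0$ matches (14). Since $K=\sigma^4/(2\kappa)$, this is (3). ∎
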